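\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{coroll}[theorem]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\g}{\mathfrak g}
\newcommand{\T}{\mathcal T}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Centralizers of arbitrary irreducible subgroups of\\ simply connected algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which finite groups, other than $2$-groups, centralize an irreducible subgroup of a simply connected simple algebraic group. The irreducible subgroup is allowed to be disconnected, and even finite. Apart from the centres of the groups $SL_n$, they are the subgroups of $34$ explicit groups, all of which occur in $E_8$.
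\end{abstract}

\section{Introduction}

Let $G$ be a simple algebraic group over an algebraically closed field of characteristic $p\ge0$. A closed subgroup $H$ is \emph{$G$-irreducible}, in the sense of Serre \cite{Ser}, when no proper parabolic subgroup contains it. For $G=SL_n$, Schur's lemma gives $C_G(H)=Z(G)$. In general $C_G(H)$ is finite \cite[2.1]{LTe} but need not be central, and the basic problem is to say which finite groups it can be. These groups are the stabilizers of irreducible representations in character varieties, the automorphism groups of stable $G$-bundles, and the centralizers of discrete Langlands parameters.

Liebeck and Thomas \cite{LT} solved the problem for connected $H$. In the applications just mentioned, however, $H$ is usually disconnected and often finite. For such $H$, Liebeck \cite{Li} bounded $|C_G(H)|$ in response to a question arising in \cite{BCT}. Gu\'erin \cite{Gu} treated $PSL_n$, and Gu\'erin, Lawton and Ramras \cite{GLR} described the overgroups of $H$ when $C_G(H)\ne Z(G)$. In $E_8$ the known examples include the finite maximal abelian subgroups \cite{DE,Yu} and Borovik's subgroup $Alt_5\times Sym_6$ \cite{Bor,LS}. Our main result removes the hypothesis that $H$ is connected.

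\begin{theorem}\label{main}
Let $G$ be a simply connected simple algebraic group in characteristic $p\ge0$, and let $H$ be any $G$-irreducible subgroup. Then $p$ does not divide $|C_G(H)|$, and one of the following holds:
\begin{itemize}
\item[\rm(i)] $G=SL_n$ and $C_G(H)=Z(G)$;
\item[\rm(ii)] $C_G(H)$ is a $2$-group;
\item[\rm(iii)] $G$ is exceptional, and $C_G(H)$ is isomorphic to a subgroup of one of the $34$ groups in Table~$\ref{tab}$ in Section~$\ref{tabs}$.
\end{itemize}
Conversely, if $p=0$ or $p>5$, then every group in Table~$\ref{tab}$ embeds in $E_8$ so as to centralize a finite irreducible subgroup.
\end{theorem}

\noindent{\bf Remarks } (1) For connected $H$, the centralizers in (iii) that are not $2$-groups have order at most $120$ \cite{LT}. Table~\ref{tab} contains many new groups, such as $2^8{:}5$, $5^2{:}Q_8$, $3^2{:}SL_2(3)$ and $3^4{:}2^{1+4}_-$.

(2) We do not classify the $2$-groups in (ii). They already include a large family of groups built from codes. Let $D$ be an even binary code of length $n$ with no word of weight $2$ or $n-2$. The lift of $D$ to $Spin_n$ commutes with the lift of the even part of $D^\perp$, which separates coordinates and so is irreducible. For $n=16$ this gives examples in $E_8$.

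(3) The classification is up to isomorphism, not conjugacy. For disconnected $H$ the isogeny type of $G$ matters, and we do not treat groups that are not simply connected.

\begin{coroll}\label{bundles}
Let $F$ be a finite group that is not a $2$-group. Then $F$ acts faithfully by automorphisms on a stable principal $E_8$-bundle over some compact Riemann surface of genus at least $2$ if and only if $F$ embeds in a group in Table~$\ref{tab}$.
\end{coroll}

The theorem reduces to the compact group $E_8$. There we follow \cite{LT} in dividing into cases by the Fitting subgroup and in counting fixed vectors by traces. The new difficulty is that $H$ may have quotients of order $2$, $3$ or $5$, so that an element can commute with $H$ although its components in a central product do not. We control this by commutator pairings in subgroups of types $A_4^2$, $A_2^4$ and $D_4^2$. Such pairings were used in type $A$ in \cite{Gu}, and for abelian subgroups in \cite{DE,Yu}. No computer calculation is involved.

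\medskip
\noindent{\bf Notation } We write $n$ for a cyclic group, $r^s$ for an elementary abelian group, $r^{1+2}$ ($r$ odd) for the extraspecial group of exponent $r$, and $A\times_QB$ for a fibre product over $Q$. In $Dih_8\times_2B$ the kernel in $Dih_8$ is a four-group. The groups $3^2{:}2$, $3^2{:}4$ and $3^2{:}Q_8$ are subgroups of the affine group $3^2{:}SL_2(3)$. In $3^{1+2}{:}2$ the involution inverts the centre. ``Group $n$'' means line $n$ of Table~\ref{tab}. An elementary abelian group is \emph{pure} of a given class if all its non-identity elements lie in that class.

\section{Preliminaries}

In Sections 2 and 3, $G$ is the compact group $E_8$, with Weyl group $W$ and Lie algebra $\g$. We write $C(X)=C_G(X)$, $\tr$ for the trace on $\g$, and $d(X)=\dim\g^X$. For finite $X$, $d(X)$ is the average of $\tr$ over $X$. A closed subgroup $X$ is irreducible exactly when $d(X)=0$. Call a finite subgroup \emph{isolated} if it centralizes an irreducible subgroup. \emph{Throughout, $F$ is isolated and $H$ is an irreducible subgroup centralizing $F$.}

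Recall that two commuting elements of a simply connected compact group lie in a maximal torus. Centralizers of elements are connected, so $C(x)$ is semisimple for $x\in F$. This gives the following; see \cite[\S2]{LT} and \cite[3.1]{CG}.

\begin{prop}\label{classes}
Every non-identity element of $F$ lies in one of these classes:
\[
\begin{array}{c|cccccccc}
x&2A&2B&3A&3B&4A&4B&5A&6A\\ \hline
C(x)&A_1E_7&D_8&A_8&A_2E_6&A_1A_7&A_3D_5&A_4^2&A_1A_2A_5\\
\tr x&24&-8&-4&5&-4&0&-2&-3
\end{array}
\]
The power maps are $4A^2=6A^3=2A$, $4B^2=2B$ and $6A^2=3B$.
\end{prop}

For $K\le SU_n$ irreducible on $U=\mathbb C^n$, let $X(K)$ be the group of linear characters $\chi$ of $K$ with $U\otimes\chi\cong U$.

\begin{lem}\label{twist}
Taking commutators identifies the centralizer of $K$ in $PSU_n$ with $X(K)$, and $|X(K)|\le n^2$. Let $n$ be prime. Then the non-identity elements of this centralizer are regular of order $n$. If it has order $n^2$, then it is the image of $K$ and its commutator form is nondegenerate; we call it a \emph{Heisenberg group}. If $n=3$ and an outer automorphism of $PSU_3$ centralizes the image of $K$, then this image lies in $SO_3$, $|X(K)|\le3$, and the automorphism inverts $X(K)$.
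\end{lem}

\begin{proof}
An element of the centralizer is an isomorphism $U\to U\otimes\chi$. By Schur's lemma it is determined by $\chi$, and those with distinct $\chi$ are linearly independent. If $\chi\ne1$, it is conjugate to a nontrivial scalar multiple of itself. If there are $n^2$ of them, they span $\operatorname{End}U$. Finally, the outer automorphism has its square in the $3$-group $X(K)$, so an odd power of it is an outer involution, with fixed group $SO_3$. It inverts scalars, and hence $X(K)$.
\end{proof}

\begin{lem}\label{elts}
\begin{itemize}
\item[\rm(i)] Commuting elements of $F$ of orders $2$ and $3$ lie in $2A$ and $3B$, and their product has nilpotent centralizer in $F$.
\item[\rm(ii)] If $x\in F\cap3A$, then $C_F(x)$ is elementary abelian of order at most $3^5$.
\item[\rm(iii)] Let $z\in F\cap 3B$, so that $C(z)=SU_3\circ E_6$, and put $F_z=F\cap E_6$. Then $C_F(z)/F_z\le3^2$. If an element of $F$ inverts $z$, then it inverts $C_F(z)/F_z$, which has order at most $3$.
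\end{itemize}
\end{lem}

\begin{proof}
Apply Lemma~\ref{twist} to the factors of type $A$ in the relevant centralizer. In (ii), $C(x)=SU_9/\mu_3$, and commutators of lifts of elements of order $3$ lie in $\mu_3$.
\end{proof}

We use two subsystem subgroups; see \cite[\S2]{LT}, \cite[3.7]{CG} and \cite[Chapter 11]{LSbk}. The first is $L=L_1L_2L_3L_4=SU_3^4/\T$, where
\[
\T=\{(a,b,a+b,a-b)\}\le\mathbb F_3^4=Z(SU_3^4).
\]
Every nonzero word of $\T$ has weight $3$. The subgroups of order $3$ in $Z(L)\cong3^2$ are $\la z_i\ra=Z(L_i)$, and $N_G(L)/L=GL(Z(L))$. An element normalizing $L_i$ acts on it as an outer automorphism exactly when it inverts $z_i$. A reflection fixing $z_1$ and inverting $z_2$ interchanges $L_3$ and $L_4$. The complement of $\Lie L$ in $\g_{\mathbb C}$ is the sum of the modules $U^c=\bigotimes U_i^{c_i}$ for $0\ne c\in\T$, where $U_i^{-1}=U_i^*$.

Suppose $K\le L$ is irreducible on each $U_i$, and let $X_i$ be the corresponding groups of characters from Lemma~\ref{twist}. Commutators of lifts give an isomorphism
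\begin{equation}\label{chi}
\chi=(\chi_1,\dots,\chi_4):\ C_L(K)/Z(L)\longrightarrow\{\chi\in\Hom(K,\T):\chi_i\in X_i\}.
\end{equation}
The commutator of two elements of $C_L(K)$ is $(\omega_i(\chi_i,\chi'_i))_i$ modulo $\T$, where the alternating form $\omega_i$ is nondegenerate if $|X_i|=9$. We also note:
\begin{equation}\label{code}
\parbox{0.85\textwidth}{Let $\T'\le\mathbb F_3^4$ have dimension $2$, with all nonzero words of weight $3$. A nonzero vector $e$ whose coordinatewise product with $\T'$ lies in $\T$ has weight $4$. So there are at most two such $e$.}
\end{equation}

The second subgroup is $M_1M_2$, with $M_i\cong Spin_8$ and common centre $Z$. The $2B$-pure four-groups are the conjugates of $Z$. We have $N_G(Z)/M_1M_2\cong Sym_3\times2$, where $Sym_3$ acts by graph automorphisms on both factors, and the central involution centralizes $Z$ and interchanges them. If $y\in N_G(Z)$ induces a triality, then $C_{M_1M_2}(y)=M_1^y\times M_2^y$. An element $a$ of $M_i^y$ has the same trace $\psi(a)$ on all three $8$-dimensional modules, and
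\begin{equation}\label{trace}
\tr(a,b)=\tfrac12(\psi(a)^2-\psi(a^2))+\tfrac12(\psi(b)^2-\psi(b^2))+3\psi(a)\psi(b).
\end{equation}
Involutions in $M_i^y$ are non-central, so have $\psi=0$.

\begin{lem}\label{nine}
Let $3^2\cong E\le F$. If $E$ meets $3A$, then exactly two of its elements are in $3B$. Otherwise, for $1\ne z\in E$, one of the following holds:
\begin{itemize}
\item[\rm(a)] $E\le F_z$, $E=Z(L)$, $C(E)=L$, and $C_F(E)$ is a $3$-group;
\item[\rm(d)] $E\not\le F_z$ and $C(E)=(M_1T')\la w\ra$, where $T'$ is a maximal torus of $M_2$, $w$ acts on $\Lie T'$ with order $3$ and no fixed vector, and $E=T'^{\,w}$.
\end{itemize}
\end{lem}

We say that $E$ has \emph{type a} or \emph{type d}.

\begin{proof}
If $x\in E\cap3A$, then an element of $E\setminus\la x\ra$ has three eigenvalues of multiplicity $3$ in $SU_9$. So $d(E)=26$, and traces give the claim. Otherwise $d(E)=32$; let $E=\la z,y\ra$. If $y\in E_6$, then $C_{E_6}(y)$ is semisimple of dimension $24$, which gives (a). If not, $y$ is regular in $SU_3$ and has centralizer $D_4T_2$ in $E_6$. Then $C(E)$ has at most three components, and $H$ fixes no vector in $\Lie T'$. This gives (d).
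\end{proof}

\begin{lem}\label{pureA}
Let $V\le F$ be $2A$-pure.
\begin{itemize}
\item[\rm(i)] Let $|V|=4$. Then $V=T_V[2]$, where $T_V$ is a maximal torus of a subsystem subgroup $L_V\cong SU_3$. Also $C(V)=(T_VE_6).2$, and $H$ contains an element inverting $T_V$. The group $V$ is a direct factor of $C_F(V)$, and $F\cap T_VE_6=V\times(F\cap E_6)$. If $1\ne v\in V$ and $v'\in E_6$ is an involution, then exactly one of $v'$, $vv'$ is in $2A$.
\item[\rm(ii)] $|V|\le8$. If $|V|=8$, then $C(V)=V\times F_4$ and $N_F(V)=C_F(V)$.
\item[\rm(iii)] If $V$ has index $2$ in $Q\le F$, then either $Q$ is elementary abelian, or $Q$ embeds in $Dih_8$ with $V$ inside a four-group that does not contain $Q$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The group $V$ is toral, and is spanned modulo $2$ by an $A_2$ subsystem. Its centralizer in $W$ is $\pm W(E_6)$. As $H$ fixes no vector in $\Lie T_V$, it contains an inverting element. The centralizer of that element in $C(V)/E_6$ is $V\times2$, which gives both statements on direct factors. The traces of $v'$ on the modules of dimensions $78$ and $27$ are $(-2,3)$ or $(14,-5)$, whence $\tr v'+\tr vv'=16$.

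(ii) By (i), a four-group $V_1\le V$ equals $V\cap T_{V_1}E_6$, so $|V|\le8$. If $|V|=8$, then $d(V)=52$, so $C(V)=V\times F_4$. Applying (i) to every $V_1$ shows that $H$ maps onto $C(V)/F_4\cong V$. Hence $N_F(V)$ centralizes $V$. Part (iii) follows from (i) and (ii).
\end{proof}

Call a subgroup of a maximal torus \emph{regular} if no root is trivial on it.

\begin{lem}\label{torus}
Let $T$ be a maximal torus of a compact semisimple group. Let $w$ be an automorphism acting on $\Lie T$ with prime order $r$ and no fixed vector, and let $S\le T$ be $w$-invariant and contain $w^r$. Then $S\la w\ra$ fixes no nonzero vector in the Lie algebra if and only if $S$ is regular. In that case its centralizer normalizes $T$ and meets $T$ in $T^w$.
\end{lem}

\begin{proof}
The element $w$ permutes the root spaces freely. If $S$ is regular, its connected centralizer is $T$.
\end{proof}

The following facts about such $w$ are in \cite{Ree}. In $E_8$ with $r=5$, $T^w=5^2$ and $C_W(w)=5\times SL_2(5)$, and $SL_2(5)$ acts freely on the nonzero vectors of $\Lie T$. In $E_8$ with $r=3$, $T^w=3^4$ and $C_W(w)=3\times Sp_4(3)$. This group acts as $GU_4(2)$ on $T[2]=\mathbb F_4^4$, whose non-isotropic vectors are the roots modulo $2$. In $D_4$ with $r=3$, $T^w=3^2$ and $C_{W(F_4)}(w)=3\times SL_2(3)$. In each case the second factor acts naturally on $T^w$.

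Now let $M=Spin_8$, with centre $Z$, and let $x$ be an outer automorphism of order $3$. Then $M^x$ is $G_2$ or $PSU_3$. The three $8$-dimensional modules restrict to the same $M^x$-module $V_8$, namely the octonions or $\mathfrak{su}_3$. Let $K\le M^x$ be closed, with no fixed vector in $\Lie M=\Lambda^2V_8$. Then $V_8$ is a sum of distinct absolutely irreducible real $K$-modules. Let $C^*(K)$ be the centralizer of $K$ in $M/Z$, and let $\kappa:C^*(K)\to\Hom(K,Z)$ be the commutator map. The three nontrivial characters of $Z$ give three \emph{coordinates} of $\kappa$. An element of $C^*(K)$ is an isomorphism $V_8\to V_8\otimes\chi$, with $\chi$ one of these coordinates, and is a sign change on the summands if $\chi=1$. In particular $C^*(K)$ is a $2$-group.

\begin{lem}\label{D4}
{\rm(i)} Let $M^x=G_2$, and let $A$ be the group of linear characters of $K$ in $V_8$. Then $\ker\kappa=C_{G_2}(K)$ and $\kappa(C^*(K))=A\otimes Z$. There is a subgroup $K'\cong2^3$ of $G_2$, containing $C_{G_2}(K)$ and acting regularly on $V_8$, such that $C^*(K)\le C^*(K')$, compatibly with $\kappa$ for some embedding $A\le\Hom(K',\pm1)$. For each $\alpha\ne1$ in $\Hom(K',\pm1)$ there is an $x$-invariant subgroup $4^2>Z$ of $M$ that maps onto $\alpha\otimes Z$ under $\kappa$, and on which $K'$ acts by the scalars $\alpha$.

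{\rm(ii)} Let $M^x=PSU_3$. Then $x$ acts fixed-point-freely on $C^*(K)$. If $K'=3^2{:}2$, then $C^*(K')=T_0[2]$ for a maximal torus $T_0$ of $M/Z$ inverted by the involutions of $K'$, and the kernel $S_0$ of $\kappa$ on it is regular of order $4$. If $C^*(K)\ne1$, then one of the following holds.
\begin{itemize}
\item[\rm(m)] $K$ is monomial, $\kappa(C^*(K))=\sgn\otimes Z$, and $C^*(K)\le C^*(K')$ compatibly with $\kappa$ for some $K'=3^2{:}2$. Unless $K\cong K'$, $\kappa$ is injective.
\item[\rm(q)] $K=3^2{:}4$ or $3^2{:}Q_8$, $C^*(K)=S_0$, and $\kappa$ is injective. Each coordinate of $\kappa$ maps onto $\Hom(K,\pm1)$.
\end{itemize}
If an automorphism of $M$ inverts $x$ and centralizes $K$, then $K$ lies in its fixed group $SO_3$ in $PSU_3$.
\end{lem}

\begin{proof}
(i) The $K$-invariant lines span a subalgebra. Let $a$ be a unit imaginary octonion spanning such a line, with character $\alpha$. Left multiplication by $a$ lies in the $2$-dimensional torus centralizing the stabilizer $SU_3$ of $a$. On this torus $x$ acts as a rotation, and the stabilizer $SU_3.2$ of the line acts as $\pm1$. So the $\la x\ra$-conjugates of this multiplication generate a group $4^2$ mapping onto $\alpha\otimes Z$. Every coordinate of $\kappa$ lies in $A$, since $V_8$ contains the trivial character. An element of $\ker\kappa$ preserves the trivial line in all three modules, so lifts to $G_2$. Thus these groups $4^2$ and $C_{G_2}(K)$ generate $C^*(K)$. The group $C_{G_2}(K)$ acts by signs on the summands of $V_8$. Apply Cayley--Dickson doubling, starting with the invariant lines and continuing with its eigenvectors. This gives a standard basis, and we take $K'$ to be the group of automorphisms diagonal in that basis.

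(ii) The fixed points of $x$ lie in $C_{PSU_3}(K)$, a $3$-group. We use the list of irreducible subgroups of $PSU_3$ \cite{Bl}. For $SO_3$, $Alt_5$, $L_2(7)$, $Alt_6$, $PSU_3$ and $3^2{:}SL_2(3)$, the module $V_8$ is irreducible or $3+5$ and there is no quadratic character, so $C^*(K)=1$.

A monomial $K$ maps onto $Sym_3$, and $\sgn$ is its only quadratic character. Then $V_8=2+6$, unless two roots of $PSU_3$ agree on the diagonal subgroup of $K$. That happens only for $Sym_4$, where $V_8=2+3+3$, and for $3^2{:}2$, where $V_8=2+2+2+2$. So $|C^*(K)|\le4$, $4$, $16$ respectively. The sign change on the first summand centralizes the whole monomial group, and $\kappa$ is nontrivial on it. With its $x$-conjugates it generates $C^*(K)$ in the first two cases. In the third, $T_0$ is the connected centralizer of $3^2$, and $\kappa(n)$ takes an involution to the square of a lift of $n$. So $S_0$ is the image of the $2$-torsion in the torus of $M$. It is regular because no root of $D_4$ is twice a weight.

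For $3^2{:}Q_8$, the module $V_8$ is irreducible and induced from $3^2$, so all four quadratic twists occur, with determinant $1$. They form $S_0$, since the involutions are commutators. For $3^2{:}4$ we have $V_8=4+4$, so again $C^*(K)=S_0$. Finally, no element of $PO_8\setminus PSO_8$ centralizes $PSU_3$. So an automorphism inverting $x$ is outer on $PSU_3$, and Lemma~\ref{twist} applies.
\end{proof}

We need coordinates in case (i). Let $x$ permute the last three factors of $SU_2^4/\pm1\le M$, so that $Z$ consists of the even sign vectors. Let $\beta$ be an endomorphism of $Q_8/\pm1$ that is the identity or has rank one. The elements $(\beta(v),v,v,v)$ and $c_0=(-1,1,1,1)$ form a subgroup $B_\beta\le G_2$, isomorphic to $2^3$ or $Dih_8$, with $B_\beta/\la c_0\ra=Q_8/\pm1$. Identify $Q_8/\pm1$ with its dual and write it additively. An element $h=(h_0,\dots,h_3)\in Q_8^4$ centralizes $B_\beta$ modulo $Z$ exactly when $h_1+h_2+h_3=\beta^*h_0$, and then
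\begin{equation}\label{A14}
\kappa(h)=(h_1+\beta^*h_0,\ h_2+\beta^*h_0,\ h_3+\beta^*h_0).
\end{equation}

\section{Proof of Theorem \ref{main} for compact $E_8$}

We show that $F$ is a $2$-group or embeds in a group in Table~\ref{tab}. In Section~\ref{ex} we show that all these groups are isolated.

\subsection{The case where $5$ divides $|F|$}

\begin{lem}\label{five}
If $5$ divides $|F|$, then $F$ embeds in one of the groups $1$--$8$.
\end{lem}

\begin{proof}
Let $P$ be a Sylow $5$-subgroup and $1\ne x\in Z(P)$. Then $H$ is irreducible on both natural modules for $C(x)=SU_5\circ SU_5$. The characters attached to an element of $C_F(x)$ in the two factors are powers of each other. So $C_F(x)/\la x\ra$ embeds in both groups $X(K)$, and $C_F(x)=P$ has order at most $125$.

If $|P|=125$, then $H\la x\ra/\la x\ra\cong5^2$. As $H$ is not toral, $x\in H$, so $F=P$.

Let $|P|=25$. The elements of $P\setminus\la x\ra$ are regular in both factors, so $C(P)=T\la w\ra$ with $w$ as in Lemma~\ref{torus} and $P=T^w$. That lemma gives $F/P\le SL_2(5)$. Lifts of $-1\in W$ have trace $-8$, so $F/P$ has no element of order $6$. Hence $F/P\le3$ or $Q_8$.

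Now let $|P|=5$, and let $J$ be the Fitting subgroup. If $J=1$, the socle is $Alt_5$, $Alt_6$ or $U_4(2)$ by \cite{Br}, and element orders give $F\le Sym_6$. If $P\le J$, then $F\le5{:}4\le Sym_6$. Otherwise $x$ acts fixed-point-freely on $J\ne1$. Let $V\le J$ be an irreducible $\la x\ra$-module, so $V=2^4$ or $3^4$. If $V=3^4$ has $b$ subgroups of class $3B$, then $5\mid b$ and $d(V)=(18b-72)/81$, so $b=40$. If $V=2^4$ has $a$ elements in $2A$, then $d(V)=8+2a$ and $d(V\la x\ra)=2a/5$. Here $a\ne15$ by Lemma~\ref{pureA}. If $a=5$, then $C(V)^0$ has at least $10$ roots, and $x$ fixes only a $2$-dimensional subalgebra. This forces a regular element of order $5$ in a factor $G_2$, and there is none. So $a=0$ or $10$.

Suppose $V$ can be chosen pure. Then $d(V)=8$ and $d(V\la x\ra)=0$, so $C(V)^0$ is a maximal torus $T$ and $H$ is isolated. The component group of $C(V)$ is a $2$-group or a $3$-group \cite[A.4]{JMO}. Since $H$ has an irreducible projective representation of degree $5$, it follows that $H\cap T\le T^x$ is a nontrivial normal Sylow $5$-subgroup and $H\not\le5{:}4$. So $T^x<H$. By the case $|P|=25$ applied to $H$, we have $F\le T\la x\ra$, and $F\cap T$ is fixed by an element of order $2$ or $3$ in $SL_2(5)$. Thus $F\le2^8{:}5$ or $3^4{:}5$.

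Suppose no $V$ is pure, so $J$ is a $2$-group. A module $V\oplus V$ with $a=10$ in all $17$ submodules would have $d=57/4$. So we may take $V=\Omega_1Z(J)$. Its $2A$ elements are the nonsingular vectors of a quadratic form of minus type. Take a $2A$-pure four-group $V_1<V$. Every nontrivial coset of $V_1$ meets both classes, while a coset outside $T_{V_1}E_6$ consists of conjugate elements. So $V\le T_{V_1}E_6$ is toral. By Witt's theorem $V=T'[2]$, where $T'$ is a maximal torus in a factor $A'$ of $A'A''=SU_5\circ SU_5$. Moreover $C(V)=(T'A'').2$, and $H$ contains an element inverting $T'$. As in Lemma~\ref{pureA}(i), $J=[J,x]=V\times(J\cap A'')$, so $J=V$ and $F/V\le O_4^-(2)=Sym_5$. An involution has fixed vectors in $\Lie A'$, so $H$ induces on $A'$ a nontrivial element of $T'/Z(A')$. This element is fixed by $x$, so is the class of $\operatorname{diag}(1,\zeta,\dots,\zeta^4)$. Its stabilizer in $\pm Sym_5$ is $Dih_{10}$. Hence $F\le2^4{:}Dih_{10}$.
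\end{proof}

From now on $F$ is a $\{2,3\}$-group, hence soluble, and $3$ divides $|F|$.

\subsection{The case where $F$ is a $3$-group}

\begin{lem}\label{three}
A $3$-group $F$ embeds in group $9$, $10$, $15$ or $16$. It has class at most $2$ and is not $3^{1+4}$.
\end{lem}

\begin{proof}
We may assume $F$ is maximal among isolated $3$-groups, $|F|>27$, and, by Lemma~\ref{elts}(ii), that $Z(F)$ is $3B$-pure. Take $1\ne z\in Z(F)$. By Lemma~\ref{nine}, elements of $F_z\setminus\la z\ra$ have trace $-3$ on $\Lie E_6$. So $78-3(|F_z/\la z\ra|-1)\ge0$, giving $|F_z|\le81$ and $|F|\le3^6$. A group of exponent $3$ and order less than $3^7$ has class at most $2$ \cite{LW}. Hence $F'\le F_z\cap Z(F)$.

Suppose $F_z\cap Z(F)=\la z\ra$. Choose $y\in F_z\setminus\la z\ra$. Then $E=\la z,y\ra$ is normal of type a, say with $z=z_1$, and some element of $F$ permutes $L_2,L_3,L_4$ cyclically. Thus $X_2=X_3=X_4$. If these have order $9$, the elements of $C_L(H)$ with $\chi_1=0$ form an abelian group of order $81$ normalized by $F$. By maximality it is $F_z$. The commutator pairing $F_z/\la z\ra\times F/F_z\to\la z\ra$ then has a left kernel, a contradiction. So $|X_2|\le3$, and $C_F(E)$ is abelian of order at most $81$ and of index $3$. As $|F'|=3$, we get $F\le3^2\times3^{1+2}$.

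Otherwise $F$ has a central subgroup $E$ of type a, and (\ref{chi}) embeds $F/E$ in $X_1\times X_2$. If $|F/E|\le27$, then according to the rank of $\Lambda^2(F/E)\to E$, $F$ embeds in $3^5$ or in the Sylow $3$-subgroup of group 15 or 16. If $|F/E|=81$, then all $X_i$ are equal of order $9$, and $\omega_i=\epsilon_i\omega_1$ for a vector $\epsilon$ of weight $4$. No involution of $GL_2(3)$ fixes such a vector, so the $16$ choices are equivalent, and we take $\epsilon=(1,1,1,1)$. The commutator forms are then $\omega_1\otimes q$, where $q$ lies in the span of
\[
a^2+(a+b)^2+(a-b)^2=-b^2\quad\text{and}\quad b^2+(a+b)^2-(a-b)^2=b^2+ab.
\]
So $F$ is group 10. Its subgroups of index $3$ contain $E$, so are not extraspecial.
\end{proof}

\subsection{The case $O_3(F)\ne1$}

\begin{lem}\label{typea}
If $F$ has a normal subgroup $E$ of type a, and $F/C_F(E)$ contains $-1$ or has order $2$, then $F$ embeds in group $15$, $16$ or $17$.
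\end{lem}

\begin{proof}
Put $R=C_F(E)$ and $D=\chi(R)\cong R/E$. Suppose an involution $t$ acts on $E$ as $-1$. It is outer on each $L_i$, so $|X_i|\le3$ and $d(E\la t\ra)=12$. Hence $t\in2B$, so $t$ inverts $R$. Then $F=R{:}Q$, where $Q=C_F(t)$ is a $2$-subgroup of $GL_2(3)$ of exponent at most $4$. So $Q\le Q_8$ or $Dih_8$. The $Q$-module $D$ lies in a sum of copies of $\T\cong E^*\cong E$. If $|D|=9$, then every $\chi_i$ has a kernel on $D$, so all $X_i$ coincide and $D\cong\T$. In all cases $R$ embeds in $E\oplus E$. So $F\le3^4{:}(Q_8\circ Dih_8)$, which is group 17.

Otherwise $F=R{:}\la t\ra$, where $t$ fixes $z_1$ and inverts $z_2$. Then $|X_2|\le3$ and $D=D_+\oplus D_-$, where $t$ fixes $D_+=\ker\chi_2$ and inverts $D_-=\ker\chi_1$. So $|D_+|\le9$ and $|D_-|\le3$. Commutators give maps $D_+\times D_+\to\la z_1\ra$ and $D_+\times D_-\to\la z_2\ra$. If $|D|=27$, the second map takes a value of weight $2$, so is nontrivial. Then $F$ is group 15 or 16, according as the first map is trivial or not. If $|D|<27$, then $F$ embeds in one of these two groups.
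\end{proof}

\begin{lem}\label{both}
Suppose $F$ has a normal subgroup $\la z\ra$ of order $3$, and $N=O_2(F)\ne1$. Then $F$ embeds in one of the groups $11$--$14$, $19$, $22$, $34$. If $z$ is inverted in $F$ and some $3$-element acts nontrivially on $N$, then the Sylow $3$-subgroups of $F$ are not $3^3$.
\end{lem}

\begin{proof}
Let $P$ be a Sylow $3$-subgroup. The Sylow $2$-subgroups of $C_F(z)$ are $2A$-pure and elementary abelian. By Lemma~\ref{elts}(i), $C_F(z)\cap C_F(N)$ is nilpotent, so $C_F(z)=NP$.

Suppose $P$ centralizes $N$. Then $P\cap F_z=\la z\ra$ by Lemma~\ref{nine}(a), so $|P|\le27$. If $z$ is central, $F$ embeds in group 11 or 12. If not, then $|P|\le9$ and the elements outside $NP$ invert $P$, by Lemma~\ref{elts}(iii). Lemma~\ref{pureA}(iii) then gives group 19 or 22.

Suppose $x\in P$ acts nontrivially on $N$. By Lemma~\ref{pureA}, $|N|=4$, and $H$ contains an element $\iota$ inverting $T_N$. As $z$ commutes with $\iota$, it lies in $E_6\setminus Z(E_6)$. Since $d(N\times\la z\ra)=26$, we have $\la z,Z(E_6)\ra=Z(L)$, with $L_1=L_N$ and, say, $z=z_2$. Both $F$ and $H$ normalize $L$, and $\iota$ inverts $z_1$ and fixes $z_2$. The subgroup $H^+=H\cap L$ has index $2$ in $H$, and is irreducible on $U_2$, $U_3$ and $U_4$. On $L_1$ it acts nontrivially, through the group of order $3$ fixed by $x$ in $T_N/\la z_1\ra$. So $\chi_1$ has rank one on $P$, with kernel $C_P(N)$. By Lemma~\ref{pureA}(i), $\chi$ embeds $P/\la z\ra$ as a subgroup $D$ of $\Hom(H^+,\T)$. Since $\iota$ centralizes $P$, it inverts the characters $\chi_1$ and fixes the characters $\chi_2$. Hence $\chi_3=\chi_1+\chi_2$ embeds $D$ in $X_3$, and $|P|\le27$.

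If $z$ is central, then $F=NP$ embeds in group 13 or 14. Otherwise an involution $t\in N_F(P)$ inverts $z$. If $t$ also inverts $z_1$, then $|X_3|\le3$ and $t$ inverts $P=3^2$. So $F=Sym_4\times_2Sym_3$, which lies in group 34. If $t$ fixes $z_1$, then $D=D_+\oplus D_-$ as in Lemma~\ref{typea}, $|D_+|=3$, and $t$ centralizes $N$. When $D_-=0$ we get $Alt_4\times Sym_3$, which lies in group 14. When $D_-\ne0$, generators of $D_+$ and $D_-$ have a commutator of weight $2$. Then $P=3^{1+2}$ and $F$ is group 14.
\end{proof}

\begin{lem}\label{typed}
If $F$ has a normal subgroup $E$ of type d, and acts on it irreducibly or as $\la-1\ra$, then $F$ embeds in a group in Table~$\ref{tab}$.
\end{lem}

\begin{proof}
By Lemma~\ref{torus}, $H$ acts on $M_2$ as $S\la w\ra$, with $S$ regular. So $F$ acts on $\Lie T'$ through $\la w\ra\times SL_2(3)$, fixing $S$. Its image contains $-1$. Hence $S$ has exponent $2$, and the image does not contain $w$. The image is therefore $2$, $4$, $Q_8$ or $SL_2(3)$. Let $\bar Q$ be its Sylow $2$-subgroup and $F^0$ the preimage of $\bar Q$. Take $y\in H$ acting as $w$. Since $\bar Q\le W(D_4)$, we have $F^0\le M_1^y\times M_2^y$. The second projection of $F^0$ is $E{:}\bar Q\le M_2^y=PSU_3$, on which $\psi$ vanishes outside $E$. Let $F_1$ be the first projection, and put $K=F^0\cap M_1$. Then $F_1/K$ is a quotient of $\bar Q$. Write $\tau$ for the involution of $\bar Q$, and $r$ for any element of order $4$.

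We apply (\ref{trace}) and Proposition~\ref{classes} to elements $(a,b)\in F^0$ with $b\in\bar Q$. We may assume $b=1$ if $a$ has order $3$, and the trace then forces $\psi(a)=-1$. If $a$ has order $6$, then $b=1$ would give $\psi(a)^2+48\psi(a)+63=0$, which has no integer solution. Also $b=\tau$ would give an element of order $6$ with cube in $2B$, and $b=r$ an element of order $12$. So $F_1$ has no element of order $6$. If $a$ has order $4$, then $b\ne1$, since $K$ centralizes $E$. The square of $(a,\tau)$ is in $2A$ and that of $(a,r)$ is in $2B$, and in both cases $\psi(a)=0$. Consequently $|F_1|$ divides $72$. Finally $(1,r)\notin F^0$, as it has trace $28$.

Suppose $3$ divides $|K|$. If $O_3(K)=1$, a $3$-element $x\in K$ acts nontrivially on $O_2(K)$, which is a four-group. Let $t\in F^0$ be a $2$-element over $\tau$ normalizing $\la x\ra$. Then $\la O_2(K),x,E,t\ra$ contradicts the last statement of Lemma~\ref{both}. So $R_1=O_3(K)\ne1$, and $F_1=R_1{:}Q_1$ is equal to $R_1$ or is a Frobenius group with $Q_1\le Q_8$. Thus $F^0=(R_1\times E){:}X$, where $X\le Q_8\times Q_8$ contains no element $(r,1)$ or $(1,r)$. Suppose $X$ contains $(r,-1)$. Then it does not contain $(1,-1)$, so its second projection is a quotient of $Q_1/\la-1\ra$. That projection has order $2$, and no element of order $4$ is in the kernel, so $X=\la(r,-1)\ra$. The case $(-1,r)\in X$ is symmetric. In both cases $F=F^0$ embeds in group 18. Otherwise $X\le\{(q,\pm q)\}$ for some identification of the two groups $Q_8$, and $F^0$ embeds in group 17. If $\bar Q=Q_8$, then $X'$ is generated by the $2B$ element $(-1,-1)$. No $3$-element normalizes $X$, so $F=F^0$ by the Frattini argument.

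Suppose $K$ is a $2$-group. It is $2A$-pure, and $F^0=E{:}Q$ with $Q/K=\bar Q$. If $|\bar Q|=2$, then either $F=3^2{:}2$ or Lemma~\ref{both} applies. If $|\bar Q|=4$, then $F_1\ne K$, so $|K|\le4$ and $Q=K{:}4$. This gives group 20 or 23. If $\bar Q=Q_8$, then $|F_1/K|\ge4$, so $|K|\le2$. Hence $Q$ is $Q_8$, $2\times Q_8$ or $4{:}4$, and $F^0$ embeds in group 21 or 24. When $|K|=2$, the four-group $Z(Q)$ contains a $2B$ element $(a,\tau)$ with $a\ne1$. Any $3$-element normalizing $Q$ would centralize it. So $F\ne F^0$ only if $K=1$, and then $F$ is group 25.
\end{proof}

\begin{lem}\label{O3}
If $R=O_3(F)\ne1$, then $F$ embeds in a group in Table~$\ref{tab}$.
\end{lem}

\begin{proof}
We may assume $F\ne R$. Let $E_0\le R$ be a minimal normal subgroup.

Suppose $E_0$ meets $3A$. By Lemma~\ref{nine}, its $3B$ elements together with $1$ form a subgroup of index $3$, so $|E_0|=3$. Then $F=C_F(E_0){:}\la t\ra$, where $t$ has fixed group $SO_9$ in $C(E_0)$. Traces give $t\in2B$, so $t$ inverts $C_F(E_0)$. As $H\le SO_9$ is irreducible, it is not a $3$-group, so $|C_F(E_0)|<3^5$. Thus $F\le3^4{:}2$, which lies in group 17.

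Now let $E_0$ be $3B$-pure. If $|E_0|=9$, then Lemma~\ref{typea} or \ref{typed} applies. Suppose $|E_0|\ge27$.

If $E_0$ has no subgroup of type a, then $|E_0|=27$ by Lemma~\ref{elts}(iii). Write $E_0=\la E,y\ra$ with $E$ of type d. Then $y\notin C(E)^0$, and $d(E_0)=14$ gives $C(E_0)=G_2\times E_0$. For each subgroup $E$ of order $9$, the group $G_2\times E\le C(E)^0$ is reducible. So $H$ maps onto $C(E_0)/G_2$, and $F$ centralizes $E_0$, a contradiction.

So $E_0$ contains $E=Z(L)$. An element of $L$ with four regular components has trace $-4$, so the kernels of the four maps $\chi_i$ partition the nonzero elements of $E_0/E$. If one of them is all of $E_0/E$, then $C(E_0)^0$ has derived group $L_i$, and $\la z_i\ra$ is normal in $F$. This is impossible, so $|E_0|=81$ and each $\chi_i$ has rank one. By (\ref{code}), $C(E_0)=T\la w\ra$ with $E_0=T^w$. By Lemma~\ref{torus}, $H=S\la w\ra$ with $S$ regular, and $X=F/E_0\le C_W(w)$ fixes $S$. We have $w\notin X$, as otherwise $S\le E_0$. So $X$ acts faithfully and irreducibly on $E_0$, preserving a symplectic form. A minimal normal subgroup of $X$ is a $2$-group with at most two eigenspaces and no fixed vector, so it contains $-1$. Thus $S\le T[2]$. Regularity means that $S^\perp$ is totally isotropic, so $S$ contains a maximal totally isotropic subspace. The pointwise stabilizer of that subspace in $C_W(w)$ is $2^{1+4}_-$. Hence $F$ embeds in group 17.

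We may now assume that every minimal normal subgroup in $R$ is generated by a $3B$ element. Let $\la z\ra$ be one. By Lemma~\ref{both} we may assume $O_2(F)=1$, so $C_F(R)\le R$. A Sylow $2$-subgroup $Q^+$ of $C_F(z)$ is elementary abelian, and centralizes $C_R(u)$ for all $1\ne u\in Q^+$ by Lemma~\ref{elts}(i). If $|Q^+|\ge4$, these subgroups generate $R$, which is impossible. So $|Q^+|\le2$, and $F=R{:}Q$ with $|Q|=2$ or $4$.

Suppose $Q^+=\la u\ra\ne1$. Then $u$ centralizes $R/(R\cap F_z)$, and inverts $(R\cap F_z)/\la z\ra$ by Lemma~\ref{nine}(a). The group $F_z$ has no subgroup $3^{1+2}$ with centre $\la z\ra$. Indeed such a group would contain $Z(L)$, centralize one factor of $L$ and permute the other three, giving $d=16$, whereas traces give $d=14$. So $R\cap F_z$ is abelian. Hence $[R,u]\ne1$ is a normal subgroup inverted by $u$, and $u$ inverts a nontrivial element of $Z(R)$.

If $Z(R)=\la z\ra$, it follows that $Q^+=1$, and Lemma~\ref{three} gives $F\le3^{1+2}{:}2$. Otherwise $Z(R)$ contains a product $E$ of two minimal normal subgroups on which $Q$ acts nontrivially. It is $3B$-pure by Lemma~\ref{nine}. If it has type d, then $Q$ acts on it with determinant $1$, and so as $\la-1\ra$. Thus Lemma~\ref{typea} or \ref{typed} applies.
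\end{proof}

\subsection{The case $O_3(F)=1$}

Put $N=O_2(F)$, and let $R$ be a Sylow $3$-subgroup of $O_{2,3}(F)$. Then $R$ acts faithfully on $N$. If $R=\la x\ra$ has order $3$, then $F/N\le Sym_3$.

\begin{lem}\label{BBB}
Suppose $R=\la x\ra$ has order $3$, and acts nontrivially on a normal $2B$-pure four-group $Z$. Then $F$ embeds in one of the groups $26$--$31$, $34$.
\end{lem}

\begin{proof}
We have $d(Z\la x\ra)=22$ if $x\in3B$, and $16$ if $x\in3A$. So $(M_1^x,M_2^x)$ may be taken to be $(PSU_3,G_2)$ or $(PSU_3,PSU_3)$ respectively. Since $N=[N,x]C_N(x)$, and $C_N(x)=1$ in the second case, $N\le M_1M_2$. The projections $K_1,K_2$ of $H^+=H\cap M_1M_2$ satisfy the hypotheses of Lemma~\ref{D4}. The group $N/Z$ consists of pairs $(n_1,n_2)\in C^*(K_1)\times C^*(K_2)$ with $\kappa(n_1)=\kappa(n_2)$ on $H^+$. Let $Y$ be the $x$-invariant group of these common values.

In each case we choose a fibre product $H'=K_1'\times_QK_2'$ such that $N\le N'$, where $N'/Z$ is the group of all pairs in $C^*(K_1')\times C^*(K_2')$ whose values of $\kappa$ agree on $H'$. Each $H'$ will contain a subgroup $3^2$ or $Alt_4$ of $K_1'$ with no fixed vector in $V_8$. So $H'$ is irreducible, and $N'\la x\ra$ is isolated.

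Let $x\in3B$ and $F=N\la x\ra$. Take $K_2'=2^3$ as in Lemma~\ref{D4}(i). If $K_1$ is as in (q) and $Y\ne0$, then the quadratic characters of $K_1$ lie in $A$, and we take
\[
H'=(3^2{:}4)\times_22^3\quad\text{or}\quad(3^2{:}Q_8)\times_{2^2}2^3.
\]
In all other cases we take $H'=(3^2{:}2)\times_22^3$. When $Q=2$, write $K_2'=2^2\times\la k\ra$, where $2^2$ is the kernel of the character $\alpha$ defining $H'$. The pairs with $n_2$ in the corresponding group $4^2$ form an abelian group $J$, and $N'=2^2\times(J{:}\la k\ra)$. Here $n_2^2=\kappa(n_2)(k)$, and $k$ multiplies $(n_1,n_2)$ by this element of $Z$. For $3^2{:}2$ we have $n_1^2=n_2^2$, so $J=2^6$. For $3^2{:}4$ we have $n_1^2=1$, so $J=4^2$. Thus $N'\la x\ra$ is group 28 or 30. For $3^2{:}Q_8$, the preimage of $S_0$ in $M_1$ is elementary abelian and splits over $Z$ as an $\la x\ra$-module. So $N'$ is isomorphic to the preimage in $M_2$ of $\{n_2:\kappa(n_2)\in Y\}$. As the three coordinates of $Y$ are bijective and have sum zero, (\ref{A14}) shows that $N'\la x\ra$ is group 31.

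Let $x\in3B$, and let $t\in F$ be a $2$-element inverting $x$. Then $K_1\le SO_3$, so $K_1$ is $Sym_4$, $Alt_5$ or $SO_3$. On $G_2$, $t$ acts as an element of $C_{G_2}(K_2)\le K_2'$. So $t$ centralizes $H'=Sym_4\times_22^3$, and now $J=2^4$. By Lemma~\ref{pureA}(ii), $t$ is an involution centralizing $K_2'$. So $N'\la x,t\ra$ is group 29.

Let $x\in3A$ and $F=N\la x\ra$. Suppose $Y\ne0$, with $K_1$ as in (m) and $K_2$ as in (q). Then $Y=\sgn\otimes Z$, so $K_2=3^2{:}4$. We take $H'=(3^2{:}2)\times_2(3^2{:}4)$, and computing squares as above gives $N'=4^2\times2^2$. This is group 27. In all cases not symmetric to this one we take $H'=(3^2{:}2)\times_2(3^2{:}2)$. Then $N'=2^8$, which gives group 26.

Finally let $x\in3A$ be inverted by $t\in F$. The group $H$ is irreducible on the $9$-dimensional module for $C(x)$, and hence so is $H^+$. So $H^+$ fixes no vector in the summand $V_8\otimes V_8$ of $\Lie C(x)$. If $t$ interchanged $M_1$ and $M_2$, then $H^+$ would be diagonal and would fix one. Therefore $t$ normalizes both factors, and $K_1,K_2\le SO_3$. Then $N\le2^8$ has order at most $16$, and $F\le Sym_4\times_2Sym_4$.
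\end{proof}

\begin{lem}\label{R3}
If $R=\la x\ra$ has order $3$, then $F$ embeds in a group in Table~$\ref{tab}$.
\end{lem}

\begin{proof}
Suppose first that $x$ acts nontrivially on a subgroup $Q\cong Q_8$ of $N$, with centre $\la u\ra$. Then $u\in2A$. By Lemma~\ref{twist}, $x$ lies in the factor $E_7$ of $C(u)$, and hence so does $Q$. An element of order $4$ in $Q$ has centralizer $SU_8/\pm1$ in $E_7$, and $d(Q)=31$. So $C(Q)=SU_2\times PSO_8$, and under this group
\begin{equation}\label{Q8}
\g_{\mathbb C}=(3,1)+(1,28+35+35'+35'')+2(2,28).
\end{equation}
As $d(Q\la x\ra)=11$, we have $C(Q\la x\ra)=SU_2\times PSU_3$. The projection $K$ of $H$ to $PSU_3$ fixes no vector in the $35$, so is irreducible on $V_8$. Hence $C_N(Q\la x\ra)=\la u\ra$. If $Q$ is normal in $F$, then no element inverts $x$, by Lemma~\ref{D4}(ii). Also $N=QC_N(Q)\le Q\times C^*(K)$, so $F\le(Q_8\times2^2){:}3$. This is the subgroup $h_0=\pm1$ of group 31. So we may assume that $x$ centralizes every normal subgroup $Q_8$ of $F$.

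Put $J=[N,x]$, a normal subgroup of $F$. Let $J_1\ne1$ be a direct factor of $J$ that is normal in $F$. We claim that $J_1$ contains a normal four-group of $F$ on which $x$ acts nontrivially. The subgroup $[Z(J_1),x]$ is normal in $F=JN_F(R)$, so the claim holds unless $x$ centralizes $U=Z(J_1)$. In that case $U$ is $2A$-pure. Let $V/U\le J_1/U$ be a minimal normal subgroup of $F/U$. If $x$ centralized $V$, then so would $J$, which lies in the normal closure of $x$. So $|V/U|=4$, and $V_0=[V,x]$ is $2^2$ or $Q_8$. If $V_0=Q_8$, then $U=Z(V_0)$ by the first paragraph, so $V_0$ is normal, contrary to assumption. If $V_0=2^2$, then $v$ and $vu$ lie in different classes whenever $1\ne v\in V_0$ and $1\ne u\in U$. This follows from Lemma~\ref{pureA}(ii) if $v\in2A$, and from (\ref{trace}) if $v\in2B$. But $[V_0,J_1]\le U$, so $V_0\le Z(J_1)$, a contradiction. The claim is proved.

Apply the claim to $J$, obtaining a four-group $V$. By Lemma~\ref{BBB} we may assume $V$ is $2A$-pure. Then $J=V\times J_1$ with $J_1=J\cap E_6$, by Lemma~\ref{pureA}(i). Suppose $J_1\ne1$. Then it contains a normal four-group $V'$, which we may also assume is $2A$-pure. The other three $x$-invariant four-groups in $V\times V'$ are $2B$-pure, and one of them is normal in $F$. So Lemma~\ref{BBB} applies. If $J_1=1$, then $F=V{:}N_F(R)$. By Lemma~\ref{pureA}(iii), $F\le2^3\times Sym_4$ or $Dih_8\times_2Sym_4$. These lie in groups 29 and 34.
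\end{proof}

\begin{lem}\label{R9}
If $|R|\ge9$, then $F$ embeds in group $32$, $33$ or $34$.
\end{lem}

\begin{proof}
Let $E\le R$ have order $9$. The subgroups $C_N(y)$, for $1\ne y\in E$, generate $N$ and are $2A$-pure. One of them is not centralized by $E$. It has order $4$ by Lemma~\ref{pureA}(ii), so $C_N(E)=1$. Hence the nontrivial ones are four-groups $V_i=C_N(y_i)$ for $1\le i\le k$, with distinct $\la y_i\ra$. Since $E$ is faithful, $k\ge2$, and so $E$ is $3B$-pure. By Lemma~\ref{pureA}(i), a central $V_i$ is a direct factor of $N$, with complement $N\cap E_6$ containing the other $V_j$. So $Z(N)$ is a direct factor, and $N=V_1\times\dots\times V_k$.

The group $L_{V_i}$ centralizes $V_j$ for $j\ne i$, so commutes with $L_{V_j}$. Thus we may take $L_i=L_{V_i}$ for $i\le k$. Then $E\le L$, and $H$ normalizes $L$. Since $H$ inverts each of $z_1$ and $z_2$, it contains an element $\theta$ inverting $Z(L)$. The components of an element of $E$ commute with an outer automorphism, so are central or regular of order $3$. With one, two, three or four regular components the trace is respectively $77$ or $-4$; $14$; $5$; $-4$. So each $y\ne1$ in $E$ has exactly one central component. For $y_i$ it is the $i$th, which is inverted by $\theta$. Therefore $E$ acts on each $L_i$ through a regular element $c_i$, and the four kernels $\la y_i\ra$ are distinct. No element of $H$ can interchange $L_3$ and $L_4$, so $H^+=H\cap L$ has index $2$ in $H$.

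Suppose $E<R_1\le R$ with $|R_1|=27$. No subgroup of order $9$ has a fixed point on $N$, so $R_1$ normalizes no $V_i$. Hence $k=3$ and $R_1=3^{1+2}$, with centre $\la y_4\ra$. Applying the last paragraph to every subgroup of order $9$, we see that $R_1$ induces a Heisenberg group on $L_4=(C(N)^0)'$. This contradicts Lemma~\ref{twist}, as $\theta$ is outer on $L_4$. So $R=E$, and $F/N=E.Q$ with $Q\le GL(E)$ and $O_3(Q)=1$.

Let $T_i'=C_{L_i}(c_i)$. An element of $H^+$ acts on each $T_i'$ by a power $e_i$ of a rotation of order $3$. For $i\le k$ it acts trivially on $L_i$ if $e_i=0$. So some $h\in H^+$ has $e\ne0$. By (\ref{code}), $H^+=S\la h\ra$ with $S\le Z(L)\prod_{i>k}T_i'$. Commutation with $h$ identifies $E$ with $\T$ as a $Q$-module, so $Q$ acts faithfully on $Z(L)$. It also centralizes $S$. Now $h$ permutes the weights of each $U^c$ freely, and $\theta$ interchanges $U^c$ and $U^{-c}$. As $H$ is irreducible, no weight of any $U^c$ is trivial on $S$.

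If $k=4$, this gives $S=Z(L)$, so $Q=1$ and $F$ is group 32. If $k=3$, a module $U^c$ with $c_4=0$ shows that $S\not\le T_4'$. So $Q$ centralizes $Z(L)/\la z_4\ra$. Then $|Q|\le2$, and an involution in $Q$ centralizes one $V_i$ and interchanges the other two. So $F$ embeds in group 33.

Let $k=2$, so that $S\le T_3'\times T_4'$. Suppose an element of $Q$ interchanges $L_3$ and $L_4$. Then $S$ lies in the graph of an isomorphism matching the weights of $U_3$ with those of $U_4$ or $U_4^*$. One of the modules $U^{(1,0,1,1)}$ and $U^{(0,1,1,-1)}$ then has a weight trivial on $S$, a contradiction. So $Q$ lies in the four-group normalizing $L_3$ and $L_4$, and $F$ embeds in group 34.
\end{proof}

\subsection{Existence}\label{ex}

\begin{lem}\label{exist}
Each group in Table~$\ref{tab}$ embeds in $G$ so as to centralize a finite irreducible $\{2,3,5\}$-subgroup.
\end{lem}

\begin{proof}
\emph{Groups $1$, $2$, $8$--$12$.} Group 8 is the centralizer of a subgroup $Alt_5$ \cite{Bor}, \cite[1.5]{LS}. Group 9 is the preimage in $SU_9/\mu_3$ of the product of two Heisenberg groups, and is itself irreducible. Group 10 centralizes the preimage in $L$ of a diagonal Heisenberg group. In $SU_r\circ SU_r$, the preimage of the product of two Heisenberg groups is $r^{1+4}$. The graph of an isomorphism between them lifts to $r^3$ or $r^{1+2}$, depending on its determinant. The centralizer of this lift in $r^{1+4}$ is another such lift, so is irreducible. Take $r=5$ in $G$, and $r=3$ in the factor $F_4$ of $2^3\times F_4$.

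\emph{Groups $3$--$6$, $17$, $26$.} Let $w$ be as in Lemma~\ref{torus}. An $r'$-subgroup $X$ of $C_W(w)$ lifts to a group centralizing $w$, and $T^w{:}X$ commutes with $T^X\la w\ra$. Take $X=2$, $3$ or $Q_8$ for $r=5$, and $X=2$ or $2^{1+4}_-$ for $r=3$. Let $\Lambda$ be the root lattice. If $g\in W$ has order at most $5$ and $\la g\ra$ acts freely on $\Lambda\setminus\{0\}$, then $(1-g)\Lambda$ contains no root, so $T^g$ is regular. For $X=Q_8$, $\Lambda$ is a module over the Hurwitz order, so $T^X=T^g$ with $g$ of order $4$. For $X=2^{1+4}_-$, $T^X$ contains a maximal totally isotropic subspace. So $T^X\la w\ra$ is always irreducible, and so is $T^w{:}X$ when $|X|$ is prime.

In $SU_n$, for $n=3$ or $5$, let $c$ be the cyclic permutation matrix and $s=\operatorname{diag}(1,\zeta,\dots,\zeta^{n-1})$. Let $\gamma$ be complex conjugation, and let $\rho\in SO_n$ be, up to sign, the permutation matrix inverting $c$ and $s$. Write $T_i$ for the diagonal torus in the $i$th factor, and $\theta$ for an involution of $G$ acting as $\gamma$ on every factor of $SU_5\circ SU_5$ or of $L$.

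\emph{Group $7$.} For a suitable $a\ne0$, the elements $(c,s^a)$ and $(s,c)$ of $SU_5\circ SU_5$ commute. Then $\la T_1[2],(c,s^a),\theta(\rho,1)\ra$ is group 7, and it centralizes $\la T_2[2],(s,c),\theta(1,\rho)\ra$. The latter is irreducible, because $\la s,\gamma\ra$ and $\la T_2[2],c\ra$ fix no vector in $\mathfrak{su}_5$, and $T_2[2]$ fixes none in $\mathbb C^5$ or $\Lambda^2\mathbb C^5$.

\emph{Groups $13$--$16$.} As $\theta$ inverts $Z(L)$, it centralizes a complement to $L$ in $N_G(L)$ that acts by signed permutations, with each sign acting as $\gamma$. Let $t$ in this complement act by $(g_1,g_2,g_3,g_4)\mapsto(g_1,\gamma g_2,g_4,g_3)$. The groups
\[
H_\pm=\la z_1,\ T_2[2],\ (c,c,c,c),\ (s^{\pm1},1,s,s)\ra
\]
are irreducible, since $z_1$ or $T_2[2]$ has no fixed vector on each $U^c$. They are centralized by $t$, and have $X_1=X_3=X_4$ of order $9$, containing $X_2$ of order $3$. As in Lemma~\ref{typea}, $H_+$ centralizes group 15 and $H_-$ centralizes group 16. This copy of group 15 contains $Z(L)$, and acts on the $L_i$ as Heisenberg groups or as $\la s,\gamma\ra$. So it is irreducible, and $H_+$ is group 13. Group 14 is $\la T_1[2],(c,1,c,c),(1,s,s,s^{-1}),t\ra$. It centralizes $\la T_2[2],(1,c,c,c),(s,1,s,s),\theta t\ra$, which contains $z_1$ and is irreducible in the same way.

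\emph{Groups $32$--$34$.} Now let each sign act as $\gamma\rho$, which centralizes $s$ and inverts $T_i'=C_{L_i}(c)$. Take $N=T_1[2]\cdots T_k[2]$ and $E=\{(c^{e_i})_i:e\in\T\}$, and take $Q$ as large as Lemma~\ref{R9} allows; for $k=3$ let $Q$ fix $z_1$. Then $NEQ$ centralizes $\la S,(s,s,s,s),\theta\ra$, where $S$ is $Z(L)$, $\la z_1,T_4'[2]\ra$ or $T_3'[2]T_4'[2]$ for $k=4$, $3$, $2$. This group is irreducible, as $S$ fixes no vector in any $U^c$.

\emph{Groups $18$, $27$--$31$.} Groups 27--31 were constructed in Lemma~\ref{BBB}; the element $t$ needed for group 29 lies in the subgroup $Sym_4$ centralizing $SO_3\times G_2$ \cite{LT}. In group 27 the subgroup $N'$ is regular, so this group is irreducible by Lemma~\ref{torus}. It centralizes $(3^2{:}2)\times_2(3^2{:}4)$, which is group 18.

\emph{Groups $19$--$24$.} Take $y$ of order $3$ with $M_1^y=G_2$ and $M_2^y=PSU_3$. These six groups are fibre products $F=B_\beta\times_Q(3^2{:}\bar Q)$ in $G_2\times PSU_3$, where $Q$ is a quotient of $B_\beta/\la c_0\ra$, and $|Q|=1,2,4,2,2,4$ respectively. Let $H$ be generated by $y$ and all pairs $(h,n)$ centralizing $F$, with $h\in Q_8^4$ and $n$ lifting an element of $C^*(3^2{:}\bar Q)$. By (\ref{A14}), such a pair exists for every $h_0$ and every $n$ for which $\kappa(n)$ factors through $Q$. This includes all $n\in S_0$, so $H$ fixes no vector in $\Lie M_2$ by Lemma~\ref{torus}. The components $h_i=\kappa(n)_i+\beta^*h_0$ take all four values. For $Dih_8$ this holds because the image of $\beta^*$ is the character with cyclic kernel, while $\kappa(n)_i$ takes a value whose kernel is a four-group. So $H$ fixes no vector in $\mathfrak{su}_2^4$. As $H$ contains $c_0$ and $Z$, it is irreducible.

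\emph{Group $25$.} Take $SL_2(3)=Q\la x\ra$ with centralizer $SU_2\times PSU_3$, as in Lemma~\ref{R3}; it exists by \cite{LT}. Embed $H=3^2{:}SL_2(3)$ diagonally in this centralizer. As $H$ is irreducible on $V_8$, it fixes no vector in the first two terms of (\ref{Q8}). The fixed space of $3^2$ on the $28$ consists of the pencil of invariant cubics and its dual. On these $SL_2(3)$ has nontrivial determinant, so $H$ fixes no vector in $(2,28)$ either. Thus $H$ is irreducible. By (\ref{Q8}), elements of orders $2$, $3$, $4$ in $3^2{:}Q_8<H$ have traces $24$, $5$, $-4$, so $d(3^2{:}Q_8)=4$. An element of order $3$ in $H$ has no fixed vector in this subalgebra. So it is the Lie algebra of a torus, whose $H$-fixed points form a group $3^2$. This is normalized by $Q\la x\ra$, and the action is faithful, since the isolated group $C(H)$ has no element of order $12$.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{bundles}}

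Let $G$ and $H$ be as in Theorem~\ref{main}, over a field $k$, and put $F=C_G(H)$. Then $F$ is finite \cite[2.1]{LTe}. It has no element of order $p$, because the centralizer of a nontrivial unipotent element lies in a proper parabolic subgroup \cite{BT}.

Suppose $p>0$. Then $F$ lifts to the points of the Chevalley group over the Witt vectors of $k$ \cite{Lar}, and the centralizer scheme $\mathcal C$ of the lift is smooth \cite[A.8.10]{CGP}. Suppose its geometric generic fibre lay in a proper parabolic subgroup. After a finite extension $\mathcal O$ of the Witt vectors, this would extend to a parabolic subgroup scheme $\mathcal P$, with $\mathcal C(\mathcal O)\le\mathcal P(\mathcal O)$. By Hensel's lemma $\mathcal C(\mathcal O)$ maps onto $C_G(F)$, so $H$ would be reducible. Hence the lift of $F$ has irreducible centralizer too. We may therefore assume that $G$ is a compact Lie group, with $F\le G$ centralizing an irreducible subgroup $H$.

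For $SU_n$, Schur's lemma gives (i). For the symplectic and spin groups, $F$ acts by signs on the distinct irreducible summands of the natural module, so (ii) holds. If $G$ is $G_2$, $F_4$, $E_6$ or $E_7$, then $G$ is the centralizer in $E_8$ of a subgroup $A$ equal to $F_4$, $G_2$, $SU_3$ or $SU_2$ respectively. The subgroup $AH$ has finite centralizer $C_G(H)$ in $E_8$, so $F$ is isolated in $E_8$. Now Lemmas~\ref{five}, \ref{three}, \ref{O3}, \ref{R3} and \ref{R9} give (ii) or (iii).

For the converse, Lemma~\ref{exist} provides finite commuting subgroups $F$ and $H$ of $E_8(\mathbb C)$, with $FH$ of order prime to $p$. By \cite{Lar} they transfer to $k$ with the same character on the Lie algebra. There $H$ is linearly reductive and has no fixed vector. So it lies in no proper Levi subgroup, and hence in no proper parabolic subgroup. This proves Theorem~\ref{main}.

By \cite{Ram}, the stable $E_8$-bundles are those given by irreducible representations of the fundamental group in the compact group $E_8$, and the automorphism group of such a bundle is the centralizer of the representation. Every finite group is a quotient of a surface group of large genus. So Corollary~\ref{bundles} follows from Theorem~\ref{main}.

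\section{Table of results}\label{tabs}

Three definitions are needed for Table~\ref{tab}. The group $\Gamma$, of order $2^7$, is the image in $Q_8^4/\la(-1,-1,-1,-1)\ra$ of
\[
\{(h_0,h_1,h_2,h_3): (h_0h_1,h_0h_2,h_0h_3)\equiv(v,v^\sigma,v^{\sigma^2})\text{ for some }v\},
\]
where congruence is modulo $\pm1$ in each entry and $\sigma$ is an automorphism of $Q_8$ of order $3$. The group $\Delta_4$ is the preimage of $\T$ under $Alt_4^4\to\mathbb F_3^4$. The group $\Delta_3$ is the preimage in $Alt_4^3$ of the vectors with sum zero. In the table, $\omega$ is a primitive cube root of unity.

\begin{table}[p]
\caption{The groups in Theorem~\ref{main}(iii)}\label{tab}
\small
\[
\begin{array}{|r|l|r|l|}
\hline
&F&|F|&\text{description}\\ \hline
1&5^3&125&\\
2&5^{1+2}&125&\\
3&5^2{:}3&75&\text{Frobenius}\\
4&5^2{:}Q_8&200&\text{Frobenius}\\
5&3^4{:}5&405&\text{Frobenius}\\
6&2^8{:}5&1280&\text{Frobenius}\\
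7&2^4{:}Dih_{10}&160&\text{faithful action}\\
8&Sym_6&720&\\ \hline
9&3^5&243&\\
10&3^{2+4}&729&3\times3\text{ unitriangular matrices over }\mathbb F_3[\varepsilon]/(\varepsilon^2)\\ \hline
11&2^3\times3^3&216&\\
12&2^3\times3^{1+2}&216&\\
13&Alt_4\times3^2&108&\\
14&Alt_4\times_3(3^{1+2}{:}2)&216&\\
15&3^2\times(3^{1+2}{:}2)&486&\\
16&3^{2+3}{:}2&486&3^{2+3}=\la a,a',b\ra\text{ has exponent }3\text{ and }[a,b]=1;\\
&&&\text{the involution fixes }a,a'\text{ and inverts }b\\
17&3^4{:}2^{1+4}_-&2592&\text{faithful action}\\
18&3^4{:}4&324&(3^2{:}2)\times_2(3^2{:}4)\\
19&2^3\times(3^2{:}2)&144&\\
20&2^2\times(3^2{:}4)&144&\\
21&2\times(3^2{:}Q_8)&144&\\
22&Dih_8\times_2(3^2{:}2)&72&\\
23&Dih_8\times_2(3^2{:}4)&144&\\
24&Dih_8\times_{2^2}(3^2{:}Q_8)&144&\\
25&3^2{:}SL_2(3)&216&\\ \hline
26&2^8{:}3&768&\text{Frobenius}\\
27&(4^2\times2^2){:}3&192&\text{Frobenius}\\
28&2^2\times(2^6{:}6)&1536&\omega\text{ times a transvection on }\mathbb F_4^3\\
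29&2^2\times(2^4{:}(2\times Sym_3))&768&\text{faithful tensor product action on }2^2\otimes2^2\\
30&2^2\times(4^2{:}6)&384&-\omega\text{ acting on }\mathbb Z[\omega]/4\\
31&\Gamma{:}3&384&h_1,h_2,h_3\text{ permuted cyclically}\\
32&2^8{:}3^2&2304&\Delta_4\\
33&(2^6{:}3^2){:}2&1152&\Delta_3{:}2\text{, interchanging two coordinates}\\
34&(2^4{:}3^2){:}2^2&576&(Sym_4\times_2Sym_4){:}2\text{, interchanging the factors}\\ \hline
\end{array}
\]
\end{table}

\end{document}
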